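# Jacobian-free descent attains the optimal approximation ratio for bilevel learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bilevel learning fits the parameters of a variational model to data. Its theory has concentrated on stationary points and on the hypergradient accuracy needed to reach them. We study the global problem for models that are affine in their parameters, such as weighted sums of regularizers. We analyze the crudest hypergradient approximation, which omits the inverse Hessian. Descent along this direction learns reconstructions that are asymptotically as good as those of every model in the class, measured in that model's own Bregman distance. This requires neither smoothness nor strong convexity. If the lower-level condition number is $\kappa$, the method also minimizes the squared error, and its excess over the Bayes risk, up to the factor $K=(\kappa+1)^2/(4\kappa)$. We prove that achieving any smaller factor is NP-hard. Finally, we determine the worst-case quality of the equilibria of more accurate hypergradients. It deteriorates with accuracy, and exact hypergradients admit no finite factor once $\kappa\ge 3+2\sqrt2$.

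## 1. Introduction

This paper concerns the global solution of the supervised bilevel learning problem

$$\min_{\theta\in\Theta}\Big\{f(\theta):=\mathbb E\,\|\hat x(\theta;y)-x^*\|^2\Big\}\tag{1.1a}$$

$$\text{s.t.}\quad \hat x(\theta;y)\in\arg\min_{x\in\mathbb R^n}\Big\{h(x,\theta;y):=h_0(x;y)+\sum_{j=1}^d\theta[j]\,h_j(x;y)\Big\}.\tag{1.1b}$$

Here $y$ is a measurement, $x^*$ is the corresponding ground truth, and $\Theta\subset\mathbb R^d$ is the set of admissible parameters.

The lower-level objective (1.1b) is affine in $\theta$. This is the case when one learns the weights of several regularizers [16], spatially varying total variation weights, the spline potentials of a convex ridge regularizer with given filters [12], or the data weights that describe an MRI sampling pattern [25]. Even so, $f$ is in general nonconvex.

If $h$ is smooth and strongly convex in $x$, the implicit function theorem gives the hypergradient

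$$\nabla f(\theta)=-2\,\mathbb E\big[J^TH^{-1}(\hat x-x^*)\big],\qquad H=\nabla_x^2h(\hat x,\theta;y),\quad J=\nabla^2_{x\theta}h(\hat x,\theta;y).$$

Applying $H^{-1}$ requires a linear solve. Omitting it gives the *Jacobian-free direction*

$$z=-J^T(\hat x-x^*).\tag{1.2}$$

This direction is cheap, but it need not be a descent direction for $f$.

### 1.1. Challenges

**Quality of the learned parameters.** A small hypergradient does not say how the learned model compares with the best one in its class. One would like to know which comparison can be guaranteed in polynomial time.

**Required accuracy of the hypergradient.** Existing analyses treat the hypergradient error as a defect to be controlled. They do not explain why (1.2), whose error never vanishes, trains regularizers successfully [14].

**Degenerate lower-level problems.** For total variation, or for an ill-posed forward operator, the lower-level objective is not smooth or not strongly convex. The hypergradient may then fail to exist.

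### 1.2. Existing work and contributions

Pedregosa [21] proved convergence to stationarity for summable hypergradient errors. Salehi, Mukherjee, Roberts and Ehrhardt [23] introduced MAID, which selects accuracies and step sizes adaptively so that every step decreases $f$. Their work is the starting point of ours. Upper and lower complexity bounds for finding stationary points are given in [8].

The direction (1.2) appears in [18] and is known as Jacobian-free backpropagation [9]. It is shown in [9] to be a descent direction under a conditioning assumption on the parameter Jacobian. The error of one-step and truncated differentiation is bounded in [5, 24]. These results concern descent and stationarity.

Less is known about global optimality. Aswani, Shen and Siddiq [2] showed that the closely related problem of inverse optimization with noisy data is NP-hard. They also showed that common convex surrogates are inconsistent for noisy targets. Geiping and Moeller [10] proposed minimizing majorizers such as $h(x^*,\theta)-\min_xh(x,\theta)$. If $h$ is $\mu$-strongly convex and $L$-smooth, this quantity lies between $\frac\mu2\|\hat x-x^*\|^2$ and $\frac L2\|\hat x-x^*\|^2$. It is convex in $\theta$, so it yields the approximation ratio $\kappa=L/\mu$ for the total loss. To our knowledge, neither the optimal ratio nor a global guarantee for (1.2) was known.

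In Section 3 we analyze projected descent along (1.2) with inexact lower-level solves. Theorem 3.4 gives an oracle inequality with leading constant one against every model in the class. It assumes only convexity of the lower level. Theorem 3.7 treats the squared error and gives the ratio

$$K=\frac{(\kappa+1)^2}{4\kappa},\tag{1.3}$$

the Kantorovich constant. The ratio applies to the excess over the Bayes risk. Hence, if the class contains the Bayes estimator, the method attains the global minimum for every $\kappa$.

In Section 4 we show that these conclusions cannot be improved. By Theorem 4.1, any ratio below $K$ is NP-hard to achieve, already for Tikhonov denoising with one training image. Thus $K$ is the exact approximability threshold of (1.1). Theorem 4.3 gives the exact worst-case ratio of the equilibria of truncated and exact hypergradients. Among these directions, only (1.2) attains $K$.

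Several ingredients have precedents in other fields.

- Proposition 3.3 is an instance of the principle behind defensive forecasting [28]: a prediction that zeroes a learned combination of test functions has a residual that is asymptotically uncorrelated with all of them.
- Dropping a derivative to obtain global convergence also underlies the GLM-tron [15] and pseudolinear regression [17]. Bregman inequalities that hold for many losses at once appear in omniprediction [11].
- A constant of the same form as (1.3) occurs in temporal difference learning [27].
- Our reduction follows the use of two-prover games for quadratic programming [4]. The angle argument in Theorem 4.3 goes back to Gustafson [13].

### 1.3. Notation

The $j$-th entry of $\theta$ is $\theta[j]$, and the $k$-th iterate is $\theta_k$. We write $\|\cdot\|$ for the Euclidean and spectral norms, $\Pi_\Theta$ for the projection onto $\Theta$, and $[q]=\{1,\dots,q\}$. The argument $y$ is omitted when it is clear. All selections of minimizers and subgradients are assumed measurable.

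## 2. Background

We assume that $\mathbb E\|x^*\|^2<\infty$ and put

$$\bar x=\mathbb E[x^*\mid y],\qquad \sigma^2=\mathbb E\|x^*-\bar x\|^2,\qquad \mathcal E(\theta)=\mathbb E\|\hat x(\theta;y)-\bar x\|^2 .$$

Then $f=\sigma^2+\mathcal E$, where $\sigma^2$ is the Bayes risk and $\mathcal E$ is the excess risk. A *fixed training set* is a special case. We stack all examples into one pair $(y,x^*)$ and let the distribution be a point mass, so that $\sigma=0$ and $\mathcal E=f$.

**Assumption 2.1.** The set $\Theta$ is compact and convex with diameter at most $D>0$. Problem (1.1b) has a solution for all $\theta\in\Theta$ and all $y$. One of the following holds.

I. All $h_j$ are differentiable, and $h(\cdot,\theta)$ is convex for every $\theta\in\Theta$.

II. All $h_j$ are finite and convex, and $\Theta\subset[0,\infty)^d$.

An *approximate solution with tolerance $\epsilon$* at $\theta$ is a triple $(x,p^0,J)$ with the following properties. The vector $p^0$ is a (sub)gradient of $h_0$ at $x$, the $j$-th column of $J$ is a (sub)gradient of $h_j$ at $x$, and

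$$\|p^0+J\theta\|\le\epsilon .$$

By the sum rule, such a triple exists even for $\epsilon=0$. For smooth problems this is the usual gradient-norm stopping test. In both cases of Assumption 2.1,

$$p(\theta'):=p^0+J\theta'\in\partial_xh(x,\theta')\qquad\text{for every }\theta'\in\Theta.\tag{2.1}$$

The next assumption is used only where stated.

**Assumption 2.2.** For all $\theta\in\Theta$ and all $y$, the function $h(\cdot,\theta)$ is $\mu$-strongly convex and has an $L$-Lipschitz gradient, where $0<\mu\le L$.

Put $\kappa=L/\mu$, $\tau=2/(\mu+L)$ and $\gamma=(\kappa-1)/(\kappa+1)$, so that $K=1/(1-\gamma^2)$. A standard consequence of Assumption 2.2 [20, Theorem 2.1.12] is

$$\big\|x-x'-\tau\big(\nabla_xh(x,\theta)-\nabla_xh(x',\theta)\big)\big\|\le\gamma\|x-x'\|.\tag{2.2}$$

Our hardness result rests on Label Cover. An instance consists of a bipartite graph $(U,V,E)$ and maps $c_e:[q]\to[q]$ for $e\in E$. A labeling $l:U\cup V\to[q]$ satisfies the edge $e=(u,v)$ if $c_e(l(u))=l(v)$.

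**Theorem 2.3** ([1, 22]). *For every $\delta>0$ there is a $q$ for which it is NP-hard to distinguish the following two cases: some labeling satisfies all edges, or no labeling satisfies more than a fraction $\delta$ of them.*

## 3. Jacobian-Free Descent (JFD) and Convergence Analysis

The method is stated below. It needs no linear solve, no line search and no Lipschitz constant of the hypergradient.

> **Algorithm 3.1 (JFD).** Input: $\theta_1\in\Theta$ and the diameter bound $D$. For $k=1,\dots,N$:
>
> 1. Draw an independent sample $(y_k,x_k^*)$.
> 2. Compute an approximate solution $(x_k,p_k^0,J_k)$ at $(\theta_k,y_k)$ with tolerance $\epsilon_k$.
> 3. Set $z_k=-J_k^T(x_k-x_k^*)$.
> 4. Set $\alpha_k=D\big(2\sum_{i\le k}\|z_i\|^2\big)^{-1/2}$ and $\theta_{k+1}=\Pi_\Theta(\theta_k-\alpha_kz_k)$. No step is taken while all $z_i$ vanish.

**Assumption 3.1.** The approximate solution and tolerance in step 2 depend only on $y_k$ and on earlier samples. The variables $x_k$ and $\epsilon_k$ are square integrable, and $\|J_k\|\le G$ almost surely.

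For a fixed training set $x^*$ is a constant, so step 2 may use it. Assumptions 2.1 and 3.1 hold throughout this section.

Let $t$ be uniformly distributed on $[N]$, independently of the samples. With $\bar x_k=\mathbb E[x_k^*\mid y_k]$, define

$$X^2=\mathbb E\|x_t-\bar x_t\|^2,\qquad \bar\epsilon^{\,2}=\mathbb E\,\epsilon_t^2,\qquad \rho=\frac{\sqrt2\,GD}{\sqrt N}\sqrt{X^2+\sigma^2}+\bar\epsilon X .$$

By Assumption 3.1, $X^2+\sigma^2=\mathbb E\|x_t-x_t^*\|^2$. So if the reconstruction errors stay bounded in mean square, then $\rho=O(N^{-1/2}+\bar\epsilon)$.

### 3.1. A basic inequality for every model in the class

We first recall the regret bound for the step sizes in step 4 [26].

**Lemma 3.2.** *For every $\theta'\in\Theta$,*

$$\sum_{k=1}^N\langle z_k,\theta_k-\theta'\rangle\le\sqrt2\,D\Big(\sum_{k=1}^N\|z_k\|^2\Big)^{1/2}.$$

*Proof.* Discard any initial iterations with $z_k=0$ and write $S_k=\sum_{i\le k}\|z_i\|^2$. Since the projection is nonexpansive,

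$$\langle z_k,\theta_k-\theta'\rangle\le\frac{\|\theta_k-\theta'\|^2-\|\theta_{k+1}-\theta'\|^2}{2\alpha_k}+\frac{\alpha_k}2\|z_k\|^2 .$$

The step sizes are nonincreasing, so the first terms sum to at most $D^2/(2\alpha_N)=D\sqrt{S_N/2}$. Since $\sum_k\|z_k\|^2/\sqrt{S_k}\le2\sqrt{S_N}$, the second terms also sum to at most $D\sqrt{S_N/2}$. ∎

Error estimates for a variational model usually begin by testing its optimality condition against the error $x-x^*$. The next result shows that the reconstructions of JFD pass this test, on average, for all models in the class at once. We write $p_k(\theta')=p_k^0+J_k\theta'$ as in (2.1).

**Proposition 3.3.** *For every $\theta'\in\Theta$,*

$$\mathbb E\langle p_t(\theta'),x_t-x_t^*\rangle=\mathbb E\langle p_t(\theta'),x_t-\bar x_t\rangle\le\rho .$$

*Proof.* Since $p_k$ is affine in the parameter,

$$\langle z_k,\theta_k-\theta'\rangle=\langle p_k(\theta')-p_k(\theta_k),\,x_k-x_k^*\rangle .$$

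We have $\|p_k(\theta_k)\|\le\epsilon_k$ and $\|p_k(\theta')\|\le GD+\epsilon_k$, so all terms are integrable. The vectors $p_k(\theta')$, $p_k(\theta_k)$ and $x_k$ are determined by $y_k$ and the earlier samples. Conditioning on these replaces $x_k^*$ by $\bar x_k$. This proves the equality and gives

$$\mathbb E\langle p_t(\theta'),x_t-\bar x_t\rangle=\mathbb E\langle z_t,\theta_t-\theta'\rangle+\mathbb E\langle p_t(\theta_t),x_t-\bar x_t\rangle .$$

The last term is at most $\bar\epsilon X$ by Cauchy–Schwarz. For the first term on the right, use Lemma 3.2, the bound $\|z_k\|\le G\|x_k-x_k^*\|$ and Jensen's inequality. They bound it by $\sqrt2\,GDN^{-1/2}(X^2+\sigma^2)^{1/2}$. ∎

### 3.2. Guarantees without smoothness or strong convexity

Fix a comparator $\theta'\in\Theta$. Write $h'_k=h(\cdot,\theta';y_k)$ and $\hat x_k'=\hat x(\theta';y_k)$. The Bregman distances of the comparator are

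$$\mathcal B'(u,x_k)=h_k'(u)-h_k'(x_k)-\langle p_k(\theta'),u-x_k\rangle,\qquad \mathcal B'(u,\hat x_k')=h_k'(u)-h_k'(\hat x_k').$$

Both are nonnegative, by (2.1) and by the minimality of $\hat x'_k$.

**Theorem 3.4.** *For every $\theta'\in\Theta$, and for either choice $u_t=x_t^*$ or $u_t=\bar x_t$,*

$$\mathbb E\,\mathcal B'(u_t,x_t)+\mathbb E\,\mathcal B'(x_t,\hat x_t')\le\mathbb E\,\mathcal B'(u_t,\hat x_t')+\rho .$$

*Proof.* The definitions give

$$\mathcal B'(u_t,x_t)+\mathcal B'(x_t,\hat x_t')=\mathcal B'(u_t,\hat x_t')+\langle p_t(\theta'),x_t-u_t\rangle .$$

Take expectations and apply Proposition 3.3. ∎

The same distance appears on both sides. Up to $\rho$, no model in the class outperforms the learned reconstructions in its own error measure.

Classical estimates for ill-posed problems transfer in the same way.

**Corollary 3.5.** *Let $h_0(x;y)=\frac12\|Ax-y\|^2$. Suppose that $\sum_j\theta'[j]h_j=\alpha R$ for some $\theta'\in\Theta$, some $\alpha>0$ and some convex $R$. Suppose also that the source condition $A^Tw\in\partial R(x^*)$ holds almost surely, with $w$ a function of the sample. Put $q_t=J_t\theta'/\alpha\in\partial R(x_t)$. Then*

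$$\mathbb E\Big[\tfrac12\|A(x_t-x_t^*)\|^2+\alpha\langle q_t-A^Tw_t,\,x_t-x_t^*\rangle\Big]\le\tfrac12\,\mathbb E\|Ax^*-y+\alpha w\|^2+\rho .$$

*Proof.* Put $e=A(x_t-x_t^*)$ and $v=Ax_t^*-y_t+\alpha w_t$. Then

$$\langle p_t(\theta'),x_t-x_t^*\rangle=\|e\|^2+\langle v,e\rangle+\alpha\langle q_t-A^Tw_t,x_t-x_t^*\rangle .$$

Use $\langle v,e\rangle\ge-\frac12\|e\|^2-\frac12\|v\|^2$ and Proposition 3.3. ∎

Apart from $\rho$, this is the standard estimate in the symmetric Bregman distance for the regularizer $\alpha R$ [6, 7]. JFD obtains it without being told $R$ or $\alpha$.

### 3.3. The squared error

**Lemma 3.6.** *Under Assumption 2.2, for all $x,u\in\mathbb R^n$ and $\theta'\in\Theta$,*

$$\langle\nabla_xh(x,\theta'),x-u\rangle\ge\frac{\mu L}{\mu+L}\Big(\|x-u\|^2-K\|\hat x(\theta')-u\|^2\Big).$$

*Proof.* Put $v=\nabla_xh(x,\theta')$, $r=x-u$ and $r'=\hat x(\theta')-u$. By (2.2), $\|r-r'-\tau v\|\le\gamma\|r-r'\|$. Hence

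$$\begin{aligned}\tau\langle v,r\rangle&\ge\langle r-r',r\rangle-\gamma\|r\|\|r-r'\|\\&\ge\langle r-r',r\rangle-\tfrac{\gamma^2}2\|r\|^2-\tfrac12\|r-r'\|^2\\&=\tfrac{1-\gamma^2}2\|r\|^2-\tfrac12\|r'\|^2 .\end{aligned}$$

It remains to note that $1-\gamma^2=1/K$ and $1/(2K\tau)=\mu L/(\mu+L)$. ∎

**Theorem 3.7.** *Let Assumption 2.2 hold and put $b=3GD/(\mu\sqrt N)$. Then, for every $\theta'\in\Theta$,*

$$\big(\mathbb E\,\mathcal E(\theta_t)\big)^{1/2}\le\big(K\,\mathcal E(\theta')+b\sigma\big)^{1/2}+b+\frac{3\bar\epsilon}{\mu}.$$

*In particular, if $\bar\epsilon\to0$ as $N\to\infty$, then*

$$\limsup_{N\to\infty}\ \mathbb E f(\theta_t)-\sigma^2\le K\Big(\min_\Theta f-\sigma^2\Big).$$

*Proof.* Apply Lemma 3.6 with $x=x_t$ and $u=\bar x_t$, take expectations, and use Proposition 3.3. Since $\mu L/(\mu+L)\ge\mu/2$ and $\sqrt{X^2+\sigma^2}\le X+\sigma$, we obtain

$$X^2\le K\mathcal E(\theta')+b\sigma+(b+2\bar\epsilon/\mu)X.\tag{3.1}$$

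For nonnegative numbers, $X^2\le c+c'X$ implies $X\le\sqrt c+c'$.

Strong convexity gives $\|x_t-\hat x(\theta_t;y_t)\|\le\epsilon_t/\mu$. Since $y_k$ is independent of $\theta_k$, Minkowski's inequality yields $(\mathbb E\,\mathcal E(\theta_t))^{1/2}\le X+\bar\epsilon/\mu$. Combining the two bounds proves the claim. ∎

The dimensions $n$ and $d$ enter only through $G$ and $D$. If $\mathcal E(\theta')=0$ for some $\theta'$, the expected loss converges to its global minimum, whatever the noise level and the condition number.

For a fixed training set, the tolerance can follow the current error. The number of lower-level iterations per step then does not grow as the method proceeds.

**Corollary 3.8.** *Consider a fixed training set under Assumption 2.2, and let $0<\eta\le1/4$. In step 2, run Nesterov's accelerated method from $x^*$ until*

$$\|\nabla_xh(x_k,\theta_k)\|\le\eta\mu\|x_k-x^*\|.$$

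*Let $k^*$ minimize $\|x_k-x^*\|$ over $k\le N$. Then each solve takes $O(\sqrt\kappa\log(\kappa/\eta))$ iterations, and*

$$f(\theta_{k^*})^{1/2}\le\frac{1+\eta}{1-2\eta}\Big(\big(K\min_\Theta f\big)^{1/2}+\frac{3GD}{\mu\sqrt N}\Big).$$

*Proof.* Here $\sigma=0$ and $\bar\epsilon=\eta\mu X$. So (3.1) gives $(1-2\eta)X^2\le K\min f+bX$, and therefore

$$X\le\frac{\sqrt{K\min f}+b}{1-2\eta}.$$Moreover, $f(\theta_{k^*})^{1/2}\le(1+\eta)\|x_{k^*}-x^*\|\le(1+\eta)X$.

For the cost, write $\hat x=\hat x(\theta_k)$. After $i$ iterations the accelerated method satisfies [20, Section 2.2]

$$\|x-\hat x\|^2\le(1+\kappa)(1-\kappa^{-1/2})^i\|x^*-\hat x\|^2 .$$

Once $\|x-\hat x\|\le\frac{\eta}{2\kappa}\|x^*-\hat x\|$, we have

$$\|\nabla_xh(x,\theta_k)\|\le\tfrac12\eta\mu\|x^*-\hat x\|\le\eta\mu\|x-x^*\|,$$

so the test is passed. ∎

Thus $f\le(1+O(\eta))K\min f+\varepsilon$ is reached after $N=O(1+G^2D^2/(\mu^2\eta\varepsilon))$ iterations. Any monotone descent method may then refine the result without losing the bound.

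**Remark 3.9 (certificates).** For a fixed training set and any $x$, Lemma 3.6 reads

$$Kf(\theta')\ge\|x-x^*\|^2-\frac{\mu+L}{\mu L}\langle\nabla_xh(x,\theta'),x-x^*\rangle .$$

The right-hand side is affine in $\theta'$. Averaging it over the iterates $x_k$ and minimizing over $\Theta$ gives a computable lower bound on the global minimum of $f$.

**Remark 3.10 (extensions).** The proofs above also cover the following situations.

1. *Nonconvex lower levels during training.* In the differentiable case, Proposition 3.3 uses no convexity, so $x_k$ may be any approximate stationary point. Theorem 3.4 and inequality (3.1) need convexity and conditioning only for the comparator.

2. *Nonlinear parameters.* For smooth $h$, take $p_k(\theta)=\nabla_xh(x_k,\theta)$ and $J_k=\nabla^2_{x\theta}h(x_k,\theta_k)$. If $\|p_k(\theta')-p_k(\theta_k)-J_k(\theta'-\theta_k)\|\le\beta$, then Proposition 3.3 holds with $\bar\epsilon+\beta$ in place of $\bar\epsilon$. For example, a network $W^{-1/2}\sum_{i=1}^W\phi_i(x,w_i)$ with uniformly bounded $\partial_w^2\nabla_x\phi_i$ has $\beta=O(D^2/\sqrt W)$.

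3. *Equilibrium models* [3]. Let $\hat x$ be the fixed point of a $\gamma$-contraction $T_\theta$ that is affine in $\theta$. Replacing $\tau\nabla_xh$ by $x-T_\theta(x)$ gives the ratio $1/(1-\gamma^2)$.

## 4. Optimality of the Method

### 4.1. Hardness of any smaller ratio

We use the multi-penalty Tikhonov denoising model of [16], with one training pair:

$$h(x,\theta)=\tfrac12\|x-y\|^2+\tfrac12\sum_{j=1}^d\theta[j]\,x^TQ_jx,\qquad\Theta=[0,1]^d.\tag{4.1}$$

The matrices $Q_j$ are diagonal and positive semidefinite, with $\sum_jQ_j\preceq(\kappa-1)I$. Assumption 2.2 therefore holds with $\mu=1$ and $L=\kappa$.

**Theorem 4.1.** *Fix a rational $\kappa>1$ and $0<\varepsilon<K-1$. Given an instance of (4.1) and a number $F\ge1$, it is NP-hard to distinguish*

$$\min_\Theta f\le F\qquad\text{from}\qquad\min_\Theta f\ge(K-\varepsilon)F .$$

*This holds even if all input numbers are rationals with polynomially bounded numerators and denominators.*

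On such instances $G$ and $D$ are polynomially bounded. Corollary 3.8 therefore achieves every fixed ratio above $K$, up to any inverse-polynomial additive error, in polynomially many arithmetic operations.

*Proof.* Write $\lambda:=1/(\kappa+1)=n_1/n_2$ with positive integers $n_1,n_2$. For $s\in[0,1]$, define

$$\Phi(s)=\Big(\kappa+1-\frac{\kappa}{1+(\kappa-1)s}\Big)^2 .$$

Then $\Phi(0)=1$ and $\Phi(1)=\kappa^2$. Direct computation gives

$$(1-\lambda)\Phi(0)+\lambda\Phi(1)=\kappa,\qquad\Phi(\lambda)=K\kappa,\qquad|\Phi'|\le2\kappa^3.\tag{4.2}$$

So values in $\{0,1\}$ with mean $\lambda$ cost a factor $K$ less than the constant value $\lambda$. We build an instance in which the first pattern is available if the Label Cover instance is satisfiable, while otherwise essentially only the second is.

Choose $0<\delta\le1/2$ with $6\kappa^2\sqrt\delta\le\varepsilon$, and take an instance from Theorem 2.3.

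*Parameters.* For $\omega\in[n_2]^q$, let $S_\omega=\{a\in[q]:\omega_a\le n_1\}$. If $\omega$ is uniformly distributed, then $S_\omega$ contains each label independently with probability $\lambda$.

The entries of $\theta$ are variables $\nu_{w,a}$ for $w\in U\cup V$ and $a\in[q]$, together with variables $s_{e,\omega}$ for $e\in E$ and $\omega\in[n_2]^q$. Write $\nu_w(S)=\sum_{a\in S}\nu_{w,a}$. For all $w$, $e=(u,v)$, $a$ and $\omega$, consider the equations

$$\nu_w([q])=1,\qquad\nu_u(c_e^{-1}(a))+\nu_v([q]\setminus\{a\})=1,\qquad s_{e,\omega}+\nu_v([q]\setminus S_\omega)=1.\tag{4.3}$$

Each left-hand side is a sum of at most $2q$ distinct parameters.

*Pixels.* To each pixel $i$ we assign a linear form $\ell_i(\theta)$ whose coefficients are nonnegative and sum to at most one. Let the $i$-th diagonal entry of $Q_j$ be $\kappa-1$ times the coefficient of $\theta[j]$ in $\ell_i$. Then $\sum_jQ_j\preceq(\kappa-1)I$ and

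$$\hat x(\theta)[i]=\frac{y[i]}{1+(\kappa-1)\ell_i(\theta)}.$$

There are two kinds of pixels.

- For each pair $(e,\omega)$ there is a *test pixel* with $\ell_i=s_{e,\omega}$, $y[i]=\kappa$ and $x^*[i]=\kappa+1$. Its squared error is $\Phi(s_{e,\omega})$. There are $n_0=|E|\,n_2^q$ such pixels, and we set $F=n_0\kappa$.

- For each equation in (4.3) there is an *equation pixel*. Its form $\ell_i$ is the left-hand side divided by $2q$. Its data are $y[i]=M$ and $x^*[i]=M/(1+\frac{\kappa-1}{2q})$.

An equation pixel has zero error if its equation holds. If the equation is violated by more than $\delta$, the absolute error is at least $M(\kappa-1)\delta/(2q\kappa^2)$. Let $M$ be the least positive integer for which the square of this quantity is at least $KF$. Since $\kappa$, $\delta$ and $q$ are constants, the instance has polynomial size and polynomially bounded numbers.

*Completeness.* Suppose that a labeling $l$ satisfies all edges. Let $\nu_w$ be the indicator of $l(w)$, and for $e=(u,v)$ let $s_{e,\omega}$ be the indicator of $l(v)\in S_\omega$. Then (4.3) holds. A fraction $\lambda$ of the variables $s_{e,\omega}$ equal one, and the others vanish. By (4.2), $f(\theta)=F$.

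*Soundness.* Suppose that no labeling satisfies more than a fraction $\delta$ of the edges, and let $\theta\in\Theta$. If some equation is violated by more than $\delta$, then $f(\theta)\ge KF$.

Otherwise, normalize each $\nu_w$ to a probability vector $\tilde\nu_w$. This changes it by at most $\delta$ in the $\ell_1$-norm. Hence (4.3) gives

$$|\tilde\nu_u(c_e^{-1}(a))-\tilde\nu_{v,a}|\le3\delta,\qquad|s_{e,\omega}-\tilde\nu_v(S_\omega)|\le2\delta.\tag{4.4}$$

Label each vertex $w$ independently according to $\tilde\nu_w$. The edge $e=(u,v)$ is satisfied with probability

$$\sum_a\tilde\nu_u(c_e^{-1}(a))\,\tilde\nu_{v,a}\ge\|\tilde\nu_v\|^2-3\delta .$$

The average of $\|\tilde\nu_v\|^2$ over the edges is therefore at most $4\delta$.

For uniformly distributed $\omega$, the variable $\tilde\nu_v(S_\omega)$ has mean $\lambda$ and variance $\lambda(1-\lambda)\|\tilde\nu_v\|^2\le\frac14\|\tilde\nu_v\|^2$. By (4.4) and Cauchy–Schwarz,

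$$\frac1{n_0}\sum_{e,\omega}|s_{e,\omega}-\lambda|\le2\delta+\sqrt\delta\le3\sqrt\delta.\tag{4.5}$$

Together with (4.2), this yields

$$f(\theta)\ge n_0\big(K\kappa-6\kappa^3\sqrt\delta\big)\ge(K-\varepsilon)F .\qquad∎$$

**Remark 4.2 (full supervision is needed).** For upper-level losses $\|Bx-c\|^2$ with rank-deficient $B$, such as validation losses, no finite ratio is possible for any rational $\kappa>1$ unless P = NP.

To see this, replace the squared errors of the test pixels by the square of $\sum_i(\hat x[i]-m_0)$. The sum runs over the test pixels, and $m_0=(\kappa^2+1)/(\kappa+1)$. In the completeness case the loss is zero. In the soundness case, either an equation pixel contributes at least $KF$, or (4.5) bounds the mean of the test pixels by $(\kappa+1)/2+3\kappa^2\sqrt\delta$. Since

$$m_0-\frac{\kappa+1}2=\frac{(\kappa-1)^2}{2(\kappa+1)}>0,$$

the loss is at least a positive constant when $\delta$ is small.

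### 4.2. More accurate hypergradients

Consider a fixed training set under Assumptions 2.1 and 2.2, with $\kappa>1$ and twice differentiable $h_j$. For a positive nonincreasing function $\chi$ on $[\mu,L]$, define

$$z_\chi(\theta)=-J^T\chi(H)(\hat x(\theta)-x^*),\qquad\kappa_\chi=\frac{\chi(\mu)}{\chi(L)}.$$

This family contains the usual approximations:

- $\chi=1$ gives the Jacobian-free direction (1.2).
- $\chi(s)=\sum_{i<j}(1-s/L)^i$ gives the Neumann series with $j$ terms [19].
- $\chi(s)=1/s$ gives half the exact hypergradient.

We call $\theta$ an *equilibrium* if $\langle z_\chi(\theta),\theta'-\theta\rangle\ge0$ for all $\theta'\in\Theta$. These are the fixed points of projected descent along $z_\chi$. Put

$$\varphi=\arcsin\frac{\kappa-1}{\kappa+1},\qquad\psi=\arcsin\frac{\kappa_\chi-1}{\kappa_\chi+1}.$$

**Theorem 4.3.** *The supremum of $f(\theta)/\min_\Theta f$, over all such problems and all equilibria $\theta$ with $f(\theta)>0$, equals*

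$$\frac1{\cos^2(\varphi+\psi)}\quad\text{if }\varphi+\psi<\frac\pi2,\qquad\infty\quad\text{otherwise}.$$

*If $\varphi+\psi>\pi/2$, there is a problem with $\min f=0$ and an equilibrium with $f>0$. For the exact hypergradient, the equilibria in these examples are strict local minimizers.*

*Proof. Upper bound.* Let $\varphi+\psi<\pi/2$, let $\theta$ be an equilibrium, and let $\theta'\in\Theta$. Put

$$r=\hat x(\theta)-x^*,\qquad r'=\hat x(\theta')-x^*,\qquad P=\chi(H),\qquad v=\nabla_xh(\hat x(\theta),\theta')=J(\theta'-\theta).$$

We may assume that $r\ne0$ and $r\ne r'$. The equilibrium condition says that $\langle Pr,v\rangle\le0$.

By (2.2), the angle between $v$ and $r-r'$ is at most $\varphi$. A positive multiple of $P$ lies within distance $\sin\psi$ of the identity, so the angle between $Pr$ and $r$ is at most $\psi$. The angle between $r$ and $r-r'$ is therefore at least $\pi/2-\varphi-\psi$. It follows that $\|r'\|\ge\|r\|\cos(\varphi+\psi)$.

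*Lower bound.* By scaling, assume $\mu=1$. Identify $\mathbb R^2$ with $\mathbb C$, and let an overbar denote complex conjugation. Choose $\vartheta\in[0,\pi/2)$ with $\varphi+\psi+\vartheta>\pi/2$. Define

$$H_jv=\frac{\kappa+1}2\big(v+\sin\varphi\,e^{\mathrm i\omega_j}\bar v\big),\qquad\omega_0=\frac\pi2-\psi,\quad\omega_1=\frac\pi2+\varphi+2\vartheta .$$

These are symmetric matrices with eigenvalues $1$ and $\kappa$. On $\Theta=[0,1]$, consider the denoising model

$$h(x,\theta)=\tfrac12\|x-y\|^2+\tfrac12x^T\big((1-\theta)H_0+\theta H_1-I\big)x .$$

The map $H_0^{-1}-H_1^{-1}$ is a nonzero multiple of $v\mapsto(e^{\mathrm i\omega_1}-e^{\mathrm i\omega_0})\bar v$. It is invertible because $0<\omega_1-\omega_0<2\pi$. We can therefore choose $y$ and $x^*$ so that

$$r:=\hat x(0)-x^*=1,\qquad \hat x(0)-\hat x(1)=\cos\vartheta\,e^{\mathrm i\vartheta}.$$

Then $f(0)=1$ and $f(1)=\sin^2\vartheta$.

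The matrix $\chi(H_0)$ is a positive multiple of $v\mapsto v-\sin\psi\,e^{\mathrm i\omega_0}\bar v$. So $\chi(H_0)r$ is a positive multiple of

$$1-\sin\psi\,e^{\mathrm i\omega_0}=\cos\psi\,e^{-\mathrm i\psi}.$$

At $\theta=0$ we have $J=(H_1-H_0)\hat x(0)=H_1(\hat x(0)-\hat x(1))$. This is a positive multiple of

$$e^{\mathrm i\vartheta}\big(1+\sin\varphi\,e^{\mathrm i(\pi/2+\varphi)}\big)=\cos\varphi\,e^{\mathrm i(\vartheta+\varphi)}.$$

Consequently, $z_\chi(0)$ is a positive multiple of $-\cos(\varphi+\psi+\vartheta)$, which is positive. So $0$ is an equilibrium. For the exact hypergradient this means $f'(0)>0$, and $0$ is a strict local minimizer.

If $\varphi+\psi>\pi/2$, take $\vartheta=0$, so that $f(1)=0$. Otherwise, let $\vartheta$ decrease to $\pi/2-\varphi-\psi$. Then $f(0)/f(1)=1/\sin^2\vartheta$ tends to the stated value. ∎

For $\psi=0$ the ratio is $K$, and it increases strictly with $\kappa_\chi$ until it becomes infinite. Since $\varphi=2\arctan\sqrt\kappa-\pi/2$, and likewise for $\psi$, the ratio is finite exactly when

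$$(\sqrt\kappa-1)(\sqrt{\kappa_\chi}-1)<2 .$$

For the exact hypergradient, $\kappa_\chi=\kappa$. The ratio is then $(1-2\gamma^2)^{-2}$ for $\kappa<3+2\sqrt2$ and infinite otherwise. For two Neumann terms, $\kappa_\chi=2-1/\kappa$, and the ratio is infinite for all $\kappa\ge36$.

**Remark 4.4 (interior local minimizers).** Spurious minimizers are not confined to the boundary of $\Theta$. Let $x^*=0$, $\Theta=[-1/4,2]$ and

$$h(x,\theta)=\frac12x^T\begin{pmatrix}6+3\theta&3+3\theta\\3+3\theta&2+3\theta\end{pmatrix}x-(1-\theta)(6x[1]+3x[2]).$$

Then $\hat x(\theta)=\frac{1-\theta}{1+2\theta}(1+3\theta,-3\theta)^T$ and $f(\theta)=1+3\theta^2+O(\theta^3)$. So $\theta=0$ is a strict interior local minimizer, although $f(1)=0$. A monotone method that starts near $0$ and takes short steps stays there. By Corollary 3.8, JFD drives the best loss to zero from every starting point.

## 5. Conclusions and future work

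For supervised bilevel learning with affinely parametrized models, the Kantorovich constant of the lower-level problem is the exact threshold of efficient global approximation. Jacobian-free descent attains it with inexact lower-level solves and no linear solves. Accurate hypergradients remain useful for local refinement. They are not needed for the global guarantee, and in the worst case they forfeit it.

The results have limits. The guarantees concern a random or best iterate, not the last one. They require full ground truth, which Remark 4.2 shows cannot be dropped in general. Parameters that enter nonlinearly, such as filters, are covered only when the dependence is nearly affine, as in Remark 3.10. The analysis is worst-case, and we report no numerical experiments. Natural next steps are guarantees for learned filters beyond the nearly affine regime, and conditions on the data under which ratios below $K$ become tractable.

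## References

[1] S. Arora, C. Lund, R. Motwani, M. Sudan, and M. Szegedy, Proof verification and the hardness of approximation problems, *J. ACM*, 45 (1998).

[2] A. Aswani, Z.-J. Shen, and A. Siddiq, Inverse optimization with noisy data, *Oper. Res.*, 66 (2018).

[3] S. Bai, J. Z. Kolter, and V. Koltun, Deep equilibrium models, *NeurIPS*, 2019.

[4] M. Bellare and P. Rogaway, The complexity of approximating a nonlinear program, *Math. Program.*, 69 (1995).

[5] J. Bolte, E. Pauwels, and S. Vaiter, One-step differentiation of iterative algorithms, *NeurIPS*, 2023.

[6] M. Burger and S. Osher, Convergence rates of convex variational regularization, *Inverse Problems*, 20 (2004).

[7] M. Burger, E. Resmerita, and L. He, Error estimation for Bregman iterations and inverse scale space methods in image restoration, *Computing*, 81 (2007).

[8] L. Chen, K. Ji, and J. Zhang, On the condition number dependency in bilevel optimization, arXiv:2511.22331.

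[9] S. W. Fung, H. Heaton, Q. Li, D. McKenzie, S. Osher, and W. Yin, JFB: Jacobian-free backpropagation for implicit networks, *AAAI*, 2022.

[10] J. Geiping and M. Moeller, Parametric majorization for data-driven energy minimization methods, *ICCV*, 2019.

[11] P. Gopalan, L. Hu, M. P. Kim, O. Reingold, and U. Wieder, Loss minimization through the lens of outcome indistinguishability, *ITCS*, 2023.

[12] A. Goujon, S. Neumayer, P. Bohra, S. Ducotterd, and M. Unser, A neural-network-based convex regularizer for inverse problems, *IEEE Trans. Comput. Imaging*, 9 (2023).

[13] K. Gustafson, The angle of an operator and positive operator products, *Bull. Amer. Math. Soc.*, 74 (1968).

[14] J. Hertrich et al., Learning regularization functionals for inverse problems: a comparative study, preprint, 2025.

[15] S. M. Kakade, A. T. Kalai, V. Kanade, and O. Shamir, Efficient learning of generalized linear and single index models with isotonic regression, *NeurIPS*, 2011.

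[16] K. Kunisch and T. Pock, A bilevel optimization approach for parameter learning in variational models, *SIAM J. Imaging Sci.*, 6 (2013).

[17] L. Ljung, On positive real transfer functions and the convergence of some recursive schemes, *IEEE Trans. Automat. Control*, 22 (1977).

[18] J. Luketina, M. Berglund, K. Greff, and T. Raiko, Scalable gradient-based tuning of continuous regularization hyperparameters, *ICML*, 2016.

[19] J. Lorraine, P. Vicol, and D. Duvenaud, Optimizing millions of hyperparameters by implicit differentiation, *AISTATS*, 2020.

[20] Y. Nesterov, *Introductory Lectures on Convex Optimization*, Kluwer, 2004.

[21] F. Pedregosa, Hyperparameter optimization with approximate gradient, *ICML*, 2016.

[22] R. Raz, A parallel repetition theorem, *SIAM J. Comput.*, 27 (1998).

[23] M. S. Salehi, S. Mukherjee, L. Roberts, and M. J. Ehrhardt, An adaptively inexact first-order method for bilevel optimization with application to hyperparameter learning, arXiv:2308.10098.

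[24] A. Shaban, C.-A. Cheng, N. Hatch, and B. Boots, Truncated back-propagation for bilevel optimization, *AISTATS*, 2019.

[25] F. Sherry, M. Benning, J. C. De los Reyes, M. J. Graves, G. Maierhofer, G. Williams, C.-B. Schönlieb, and M. J. Ehrhardt, Learning the sampling pattern for MRI, *IEEE Trans. Med. Imaging*, 39 (2020).

[26] M. Streeter and H. B. McMahan, Less regret via online conditioning, arXiv:1002.4862.

[27] J. N. Tsitsiklis and B. Van Roy, Optimal stopping of Markov processes: Hilbert space theory, approximation algorithms, and an application to pricing high-dimensional financial derivatives, *IEEE Trans. Automat. Control*, 44 (1999).

[28] V. Vovk, A. Takemura, and G. Shafer, Defensive forecasting, *AISTATS*, 2005.
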